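\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HH}{\mathcal{H}}
\begin{document}

\title{\textbf{The Extrapolated Cyclic Cutter Method: Norm Convergence and the Exact Range of Relaxation Parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cegielski and Censor proved that their extrapolated cyclic method for the common fixed point problem of cutters converges weakly if the relaxation parameters $\lambda_k$ stay in a compact subset of $(0,2)$. We strengthen this theorem in two ways. First, we determine exactly the sequences $\{\lambda_k\}\subset[0,2]$ for which it is true. Second, if the composition of the cutters is nonexpansive, $\sum\lambda_k=\infty$ and $\limsup\lambda_k<2$, we show that the extrapolated method converges in norm whenever the plain cyclic method does. No regularity is assumed, and the step sizes may be unbounded. In particular, the Gearhart--Koshy acceleration converges in norm for every finite family of closed subspaces. An example with three subspaces shows that this fails under the sole condition $\sum\lambda_k(2-\lambda_k)=\infty$. For a single odd firmly nonexpansive operator that condition does suffice, which answers a question of Bartz, Bauschke and Gao.
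\end{abstract}

\section{Introduction\label{sec:intro}}

A common fixed point of operators $U_1,\ldots,U_m$ on a Hilbert space is often sought by iterating their composition $U=U_m\cdots U_1$. A \textit{local acceleration} of this process keeps the direction of each sweep and changes its length:
\begin{equation}
x^{k+1}=x^k+\lambda_k\sigma(x^k)(Ux^k-x^k). \label{e-rec}
\end{equation}
Following the simultaneous method of Dos Santos \cite{DSa87}, Cegielski and Censor \cite{CC12} found a computable step size $\sigma=\sigma_{\max}$ for the case where the $U_i$ are cutters. Their main result \cite[Theorem 9]{CC12} says that, under a demiclosedness assumption, the iterates converge weakly to a common fixed point if $\lambda_k\in[\varepsilon,2-\varepsilon]$.

The method has since been extended to string averaging by Nikazad and Mirzapour \cite{NM17} and by Bargetz, Kolobov, Reich and Zalas \cite{BKRZ19}, with parameters again bounded away from both ends of their interval. Extrapolated compositions of demicontractions are studied in \cite{Ceg24}. The norm convergence result closest to ours is \cite[Corollary 4.3]{BKRZ19}, which assumes that the operators and the family of their fixed point sets are regular over a ball. For projections onto closed subspaces $M_i$, bounded regularity amounts to the closedness of $\sum_iM_i^\perp$. In this linear setting, (\ref{e-rec}) with $\lambda_k=1$ is the scheme of Gearhart and Koshy \cite{GK89}, studied further by Bauschke, Deutsch, Hundal and Park \cite{BDHP03} and by Tam \cite{Tam21}. Its norm convergence is known when $\sum_iM_i^\perp$ is closed and in self-adjoint situations, such as symmetric sweeps. Pang \cite{Pan14} proved norm convergence of related accelerations under additional conditions on the steps. We know of no earlier proof for the Gearhart--Koshy scheme with arbitrary subspaces, although the plain method always converges in norm by Halperin's theorem \cite{Hal62}.

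Two questions arise. For which relaxation parameters is the theorem of Cegielski and Censor true? And can extrapolation destroy the norm convergence of the process which it is meant to accelerate?

Theorem \ref{t-weak} answers the first question by a necessary and sufficient condition. It admits every sequence with $\sum\lambda_k=\infty$ and $\limsup\lambda_k<2$. It also admits $2,1,2,1,\ldots$, but it excludes $2,2,1,2,2,1,\ldots$. Theorem \ref{t-norm} answers the second question: if $U$ is nonexpansive, $\sum\lambda_k=\infty$ and $\limsup\lambda_k<2$, then norm convergence of the plain method is always inherited. One would like to have this under the classical condition $\sum\lambda_k(2-\lambda_k)=\infty$, at least for linear or odd operators. For $m=1$, the linear case is due to Bartz, Bauschke and Gao \cite{BBG25}, who asked about the odd case. We prove the odd case in Theorem \ref{t-odd}. For $m=3$ the statement is false, even for projections onto subspaces (Theorem \ref{t-three}).

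Section \ref{sec:prelim} collects definitions and known facts. The two general convergence theorems are proved in Section \ref{sec:main}. Section \ref{sec:appl} treats subspaces, symmetric sets and odd operators, and ends with the example of three subspaces.

\section{Preliminaries\label{sec:prelim}}

Throughout, $\HH$ is a real Hilbert space, $I$ is the identity, $P_C$ is the metric projection onto a nonempty closed convex set $C$, and $\rightharpoonup$ denotes weak convergence.

\begin{definition}\rm
Let $T:\HH\to\HH$ have a nonempty fixed point set $\Fix T$. We call $T$ a \textit{cutter} if $\langle Tx-x,Tx-z\rangle\le0$, and $\rho$-\textit{strongly quasi-nonexpansive}, where $\rho>0$, if
\[
\|Tx-z\|^2\le\|x-z\|^2-\rho\|Tx-x\|^2,
\]
in both cases for all $x\in\HH$ and $z\in\Fix T$. We say that $T-I$ is \textit{demiclosed at} $0$ if $v^n\rightharpoonup v$ and $Tv^n-v^n\to0$ imply $Tv=v$.
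\end{definition}

The cutters are exactly the $1$-strongly quasi-nonexpansive operators, and their fixed point sets are closed and convex \cite{BC01}. Firmly nonexpansive operators, that is, operators $(I+T)/2$ with $T$ nonexpansive, are cutters if they have a fixed point. Metric projections are of this type. If $T$ is $\rho$-strongly quasi-nonexpansive, then summation gives
\begin{equation}
\sum_{n=0}^\infty\|T^{n+1}x-T^nx\|^2\le\rho^{-1}\|x-z\|^2\quad\text{for }x\in\HH,\ z\in\Fix T. \label{e-picard}
\end{equation}
We use the following published results.

\begin{itemize}
\item[(F1)] Let $C$ be nonempty, closed and convex, and let $\|x^{k+1}-z\|\le\|x^k-z\|$ for all $k$ and all $z\in C$. If all weak cluster points of $\{x^k\}$ lie in $C$, then $\{x^k\}$ converges weakly to a point of $C$ \cite[Theorem 2.16]{BB96}.

\item[(F2)] If $M_1,\ldots,M_m$ are closed subspaces, then $(P_{M_m}\cdots P_{M_1})^nx$ converges in norm for every $x$ \cite{Hal62}.

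\item[(F3)] If $T:\HH\to\HH$ is nonexpansive and odd, and $T^{n+1}x-T^nx\to0$ for every $x$, then $T^nx$ converges in norm for every $x$ \cite{BBR78}.

\item[(F4)] Let $T$ be nonexpansive with $\Fix T\neq\emptyset$, and let $x^{k+1}=(1-t_k)x^k+t_kTx^k$, where $t_k\in[0,1]$ and $\sum t_k(1-t_k)=\infty$. Then $Tx^k-x^k\to0$, and $\{x^k\}$ converges weakly to a fixed point of $T$ \cite{Rei79}.
\end{itemize}

\section{Main results\label{sec:main}}

Let $U_1,\ldots,U_m:\HH\to\HH$ be cutters with $C:=\bigcap_{i=1}^m\Fix U_i\ne\emptyset$. Put $S_0:=I$, $S_i:=U_i\cdots U_1$, $U:=S_m$ and
\[
q(x):=\frac12\|Ux-x\|^2+\frac12\sum_{i=1}^m\|S_ix-S_{i-1}x\|^2 .
\]
Adding the $m$ inequalities of strong quasi-nonexpansiveness, we get
\begin{equation}
\|Ux-z\|^2\le\|x-z\|^2-\sum_{i=1}^m\|S_ix-S_{i-1}x\|^2\quad\text{for }x\in\HH,\ z\in C. \label{e-sweep}
\end{equation}
Hence $\Fix U=C$, and $U$ is $(1/m)$-strongly quasi-nonexpansive. An equivalent form of (\ref{e-sweep}) is the inequality of \cite[Lemma 7]{CC12},
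\begin{equation}
\langle Ux-x,z-x\rangle\ge q(x). \label{e-q}
\end{equation}
The step size of Cegielski and Censor is
\[
\sigma_{\max}(x):=\frac{q(x)}{\|Ux-x\|^2}\ \text{ for }x\notin C,\qquad\sigma_{\max}(x):=1\ \text{ for }x\in C.
\]
We call a step size function $\sigma$ \textit{admissible} if $\alpha\le\sigma(x)\le\sigma_{\max}(x)$ for some $\alpha>0$ and all $x$. Since $\sigma_{\max}\ge1/2$, the function $\sigma_{\max}$ is itself admissible. The demiclosedness assumption of \cite[Theorem 9]{CC12} is the following:
\begin{itemize}
\item[(D)] either $U-I$ is demiclosed at $0$, or every $U_i-I$ is demiclosed at $0$.
\end{itemize}
It implies that
\begin{equation}
v^n\rightharpoonup v\ \text{ and }\ q(v^n)\to0\quad\Longrightarrow\quad v\in C. \label{e-closed}
\end{equation}
This is clear in the first case of (D). In the second case it follows from $S_{i-1}v^n\rightharpoonup v$ and $U_iS_{i-1}v^n-S_{i-1}v^n\to0$.

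\begin{lemma}\label{l-sums}
Let $\{x^k\}$ be generated by $(\ref{e-rec})$, with $\sigma$ admissible and $\lambda_k\in[0,2]$. Put $t_k:=\lambda_k\sigma(x^k)$, $q_k:=q(x^k)$ and $d_k:=\|x^{k+1}-x^k\|$. Then
\begin{equation}
\|x^{k+1}-z\|^2\le\|x^k-z\|^2-(2-\lambda_k)t_kq_k\quad\text{for all }z\in C, \label{e-fejer}
\end{equation}
and
\begin{equation}
\sum_{k=0}^\infty(2-\lambda_k)\left(\lambda_kq_k+d_k\sqrt{q_k}+d_k^2\right)<\infty. \label{e-sums}
\end{equation}
\end{lemma}

\begin{proof}
By the definitions,
\begin{equation}
\|Ux^k-x^k\|^2\le2q_k\quad\text{and}\quad t_k\|Ux^k-x^k\|^2\le\lambda_kq_k. \label{e-two}
\end{equation}
Expanding $\|x^{k+1}-z\|^2$ and using (\ref{e-q}) and (\ref{e-two}), we obtain (\ref{e-fejer}). Thus $\sum(2-\lambda_k)t_kq_k<\infty$. Now (\ref{e-sums}) follows from $\lambda_kq_k\le t_kq_k/\alpha$, $d_k\sqrt{q_k}\le\sqrt2\,t_kq_k$ and $d_k^2\le2t_kq_k$.
\end{proof}

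For $j<k$ define
\[
\Lambda(j,k):=(2-\lambda_j)+\sum_{j<i<k}\lambda_i(2-\lambda_i)+(2-\lambda_k),
\]
and consider the two conditions
\[
\text{(L1)}\quad\sum_{k=0}^\infty\lambda_k(2-\lambda_k)=\infty,\qquad\qquad
\text{(L2)}\quad\liminf_{j\to\infty}\ \inf_{k>j}\Lambda(j,k)>0.
\]
Both hold if $\sum\lambda_k=\infty$ and $\limsup\lambda_k<2$.

\begin{theorem}\label{t-weak}
Let $\{\lambda_k\}_{k=0}^\infty\subset[0,2]$ and $m\geq1$.
\begin{itemize}
\item[$\mathrm{(i)}$] Suppose that $\mathrm{(L1)}$ and $\mathrm{(L2)}$ hold. If $U_1,\ldots,U_m$ are cutters with $C\neq\emptyset$ which satisfy $\mathrm{(D)}$, and $\sigma$ is admissible, then every sequence generated by $(\ref{e-rec})$ converges weakly to a point of $C$.
\item[$\mathrm{(ii)}$] Suppose that $\mathrm{(L1)}$ or $\mathrm{(L2)}$ fails. Then there are cutters $U_1,\ldots,U_m$ on $\ell^2$ with $C=\{0\}$, satisfying both alternatives of $\mathrm{(D)}$, and a starting point for which the sequence $(\ref{e-rec})$ with $\sigma=\sigma_{\max}$ does not converge weakly to $0$.
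\end{itemize}
\end{theorem}

\begin{proof}
(i) By (\ref{e-fejer}) and (F1), it suffices to exclude a weak cluster point $p\notin C$. Suppose that there is one, and put
\[
\eta:=\frac14\|p-P_Cp\|,\qquad f(x):=\frac{1}{4\eta}\langle p-P_Cp,x-P_Cp\rangle.
\]
The function $f$ is weakly continuous and $1$-Lipschitz, $f\le0$ on $C$, and $f(p)=4\eta$. Since $\{x^k\}$ is bounded, (\ref{e-closed}) yields a constant $c>0$ such that
\[
f(x^k)\ge\eta\quad\Longrightarrow\quad q_k\ge c^2.
\]
By (L1) and (\ref{e-sums}), $\liminf q_k=0$, so $f(x^k)<\eta$ infinitely often. Also, $f(x^k)>3\eta$ infinitely often. Hence, for each $N$, there are indices $N\le j<l<n$ with
\[
f(x^j)<\eta,\quad f(x^l)>3\eta,\quad f(x^n)<\eta,\quad\text{and}\quad f(x^i)\ge\eta\ \text{ for }j<i<n.
\]
Let $\varepsilon_N$ be the sum of the terms of (\ref{e-sums}) with $k\ge N$. Then
\[
\sum_{j<i<n}\lambda_i(2-\lambda_i)\le\frac{\varepsilon_N}{c^2},\qquad
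\sum_{j<i<n}(2-\lambda_i)d_i\le\frac{\varepsilon_N}{c},\qquad
(2-\lambda_j)d_j^2\le\varepsilon_N.
\]
Since $\sum_{j\le i<l}d_i>2\eta$, we have $d_j\ge\eta$ or $\sum_{j<i<l}d_i\ge\eta$. In either case some $i_1\in[j,l)$ satisfies $2-\lambda_{i_1}\le\varepsilon_N\max\{\eta^{-2},(c\eta)^{-1}\}$. Since $\sum_{l\le i<n}d_i>2\eta$, some $i_2\in[l,n)$ satisfies $2-\lambda_{i_2}\le\varepsilon_N/(c\eta)$. Therefore $N\le i_1<i_2$ and $\Lambda(i_1,i_2)\le K\varepsilon_N$, with $K$ independent of $N$. As $\varepsilon_N\to0$, this contradicts (L2).

(ii) We construct one cutter $T$ and take $U_1=T$ and $U_i=I$ for $i\ge2$. Then $U=T$ and $\sigma_{\max}\equiv1$.

Suppose first that (L1) fails. Let $Tx:=0$ for $\|x\|\le1$, and $Tx:=\frac34x$ otherwise. This is a cutter with $\Fix T=\{0\}$, and $T-I$ is demiclosed at $0$ because $\|Tx-x\|\ge\|x\|/4$. Choose $K$ such that $\lambda_k\ne1$ for $k\ge K$, and let $\|x^0\|>2^K$. Outside the unit ball, a step multiplies the iterate by a number in $[1/2,1]$. If the sequence enters the unit ball at all, it does so at an index $l>K$, and then
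\[
\lim_{k\to\infty}\|x^k\|^2=\|x^l\|^2\prod_{k\ge l}\bigl(1-\lambda_k(2-\lambda_k)\bigr)>0.
\]
So the iterates lie on a line and stay away from $0$.

Now suppose that (L1) holds and (L2) fails. Terms $\lambda_k=0$ only repeat an iterate, and deleting them affects neither assumption, so let all $\lambda_k>0$. Choose $j_1<k_1<j_2<k_2<\cdots$ with $\Lambda(j_n,k_n)\le2^{-n}$. Replacing $k_n$ by the first index $k>j_n$ with $\lambda_k>1$ does not increase $\Lambda(j_n,k_n)$. After this replacement,
\begin{equation}
(2-\lambda_{j_n})+\sum_{j_n<k<k_n}\lambda_k+(2-\lambda_{k_n})\le2^{-n}. \label{e-blocks}
\end{equation}
Put $k_0:=-1$, $\rho_0:=1$ and
\[
\frac{\rho_{k+1}}{\rho_k}:=
\begin{cases}
1-2^{-k-2}\lambda_k, & k_{n-1}<k<j_n\quad\text{(type a)},\\
1-\lambda_k, & j_n<k<k_n\quad\text{(type b)},\\
(1-2^{-k-2})\sqrt{\lambda_k-1}, & k\in\{j_n,k_n\}\quad\text{(type c)}.
\end{cases}
\]
By (\ref{e-blocks}), $\rho_k$ decreases strictly to some $\rho>0$. With $e_0,e_1,\ldots$ orthonormal, let
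\[
x^k:=\rho_ke_n\ \text{ for }k_{n-1}<k\le j_n,\qquad x^k:=\rho_ke_0\ \text{ for }j_n<k\le k_n.
\]
These points are distinct. Define $Tx^k:=x^k+(x^{k+1}-x^k)/\lambda_k$, and $Tx:=0$ at all other points. Then $\Fix T=\{0\}$, the sequence $\{x^k\}$ satisfies (\ref{e-rec}), and it has the weak cluster point $\rho e_0\neq0$.

We have $Tx^k=(1-2^{-k-2})x^k$ for type a and $Tx^k=0$ for type b. For type c, the vectors $x^k$ and $x^{k+1}$ are orthogonal, so that
\[
\lambda_k^2\langle Tx^k-x^k,Tx^k\rangle=\rho_{k+1}^2-(\lambda_k-1)\rho_k^2\le0.
\]
Thus $T$ is a cutter. Finally, let $v^l\rightharpoonup v$ and $Tv^l-v^l\to0$. The inequality $\|Tx-x\|\ge\|x\|/2$ holds except at the points $x^k$ of type a. Hence either a subsequence of $\{v^l\}$ tends to $0$ in norm, or the $v^l$ are eventually points of type a whose indices tend to infinity. In both cases $v=0$, so $T-I$ is demiclosed at $0$.
\end{proof}

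We turn to norm convergence. Here the difficulty is that $\sigma_{\max}$ can be unbounded, so the operators $I+t_k(U-I)$ need not be nonexpansive even if $U$ is. We compare the extrapolated sequence with a plain orbit, advancing only one of them at a time. Comparisons of two discrete trajectories through a doubly indexed distance are classical in nonlinear semigroup theory, see Kobayashi \cite{Kob75} and the survey \cite{PS10}. The following lemma needs no bound on the step sizes.

\begin{lemma}\label{l-compare}
Let $T:\HH\to\HH$ be nonexpansive and strongly quasi-nonexpansive, and put $A:=I-T$. Let $x^{k+1}=x^k-t_kAx^k$, where $t_k\ge0$ and
\begin{equation}
\sum_{k=0}^\infty t_k(1+t_k)\|Ax^k\|^2<\infty. \label{e-energy}
\end{equation}
If $\{T^nx^j\}_{n=0}^\infty$ converges in norm for infinitely many $j$, then $\{x^k\}$ converges in norm. If, in addition, $\sum t_k=\infty$, then the limit belongs to $\Fix T$.
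\end{lemma}

\begin{proof}
Nonexpansiveness of $T$ means that
\begin{equation}
2\langle Ax-Ay,x-y\rangle\ge\|Ax-Ay\|^2\quad\text{for all }x,y\in\HH. \label{e-coco}
\end{equation}
In particular,
\begin{equation}
\|x^{k+1}-z\|^2\le\|x^k-z\|^2+t_k^2\|Ax^k\|^2\quad\text{for }z\in\Fix T. \label{e-quasi}
\end{equation}
So $\{x^k\}$ is bounded, and by (\ref{e-picard}) there is a constant $K$ with $\sum_n\|AT^nx^j\|^2\le K$ for all $j$.

Fix $\theta>0$ and put $\alpha_k:=\sum_{i\ge k}t_i(t_i+\theta^{-1})\|Ax^i\|^2$. Choose $j$ such that $\alpha_j\le\theta$ and $w^n:=T^nx^j$ converges in norm. Its limit $w$ is a fixed point of $T$. Define
\[
\Phi(k,n):=\|x^k-w^n\|^2+\alpha_k+\theta\sum_{l\ge n}\|Aw^l\|^2,
\]
so that $\Phi(j,0)\le\varepsilon:=\theta(1+K)$. We claim that, for all $k$ and $n$,
\begin{equation}
\min\{\Phi(k+1,n),\Phi(k,n+1)\}\le\Phi(k,n). \label{e-choice}
\end{equation}
Write $v:=x^k-w^n$, $a:=Ax^k$, $b:=Aw^n$ and $\Gamma:=2\langle a,v\rangle+\theta^{-1}\|a\|^2$. Then
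\[
\Phi(k+1,n)-\Phi(k,n)=-t_k\Gamma,
\]
whereas, by (\ref{e-coco}),
\begin{align*}
\Phi(k,n+1)-\Phi(k,n)&=2\langle b,v\rangle+(1-\theta)\|b\|^2\\
&\le2\langle a,v\rangle-\|a\|^2+2\langle a,b\rangle-\theta\|b\|^2\le\Gamma.
\end{align*}
One of the numbers $-t_k\Gamma$ and $\Gamma$ is nonpositive, which proves (\ref{e-choice}).

Consequently, there is an infinite path of pairs $(k,n)$ which starts at $(j,0)$, increases one coordinate by $1$ at each step, and satisfies $\Phi\le\varepsilon$ throughout. There are three possibilities.
\begin{itemize}
\item If $n$ is eventually constant along the path, then $\|x^k-w^n\|^2\le\varepsilon$ for this $n$ and all large $k$.
\item If $k$ is eventually constant, then $\|x^k-w\|^2+\alpha_k\le\varepsilon$ for this $k$. By (\ref{e-quasi}), $\|x^l-w\|^2\le\varepsilon$ for all $l\ge k$.
\item If both coordinates tend to infinity, then $\limsup_k\|x^k-w\|^2\le\varepsilon$, because the path visits every $k\ge j$.
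\end{itemize}
In each case $\limsup_{k,l\to\infty}\|x^k-x^l\|\le2\sqrt{\theta(1+K)}$. Since $\theta$ is arbitrary, $\{x^k\}$ is a Cauchy sequence. If $\sum t_k=\infty$, then $\liminf\|Ax^k\|=0$ by (\ref{e-energy}), so the limit is a fixed point.
\end{proof}

\begin{theorem}\label{t-norm}
Let $U_1,\ldots,U_m$ be cutters with $C\ne\emptyset$ whose composition $U$ is nonexpansive, and suppose that $\{U^nx\}_{n=0}^\infty$ converges in norm for every $x\in\HH$. Let $\sigma$ be admissible, and let $\lambda_k\in[0,2]$ satisfy
\begin{equation}
\sum_{k=0}^\infty\lambda_k=\infty\quad\text{and}\quad\limsup_{k\to\infty}\lambda_k<2. \label{e-lambda}
\end{equation}
Then every sequence generated by $(\ref{e-rec})$ converges in norm to a point of $C$.
\end{theorem}

\begin{proof}
By (\ref{e-fejer}) and (\ref{e-lambda}), $\sum t_kq_k<\infty$. By (\ref{e-two}),
\[
t_k(1+t_k)\|Ux^k-x^k\|^2\le4t_kq_k.
\]
Moreover, $\sum t_k\ge\alpha\sum\lambda_k=\infty$. Thus Lemma \ref{l-compare} applies to $T=U$.
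\end{proof}

\begin{remark}\rm
Neither assumption on $U$ can be omitted. For $m=1$, $\sigma=\sigma_{\max}$ and $\lambda_k=1$, the method is the plain iteration, which need not converge in norm for a firmly nonexpansive $U$ \cite{GL75}.

To see the role of nonexpansiveness, take the unit vectors $v^k(y):=\sqrt{2k+4}\,e^{-(k+2)y}$ in $L^2(0,\infty)$. They are linearly independent and weakly null, and $\kappa_k:=1-\langle v^k,v^{k+1}\rangle\le(2k+5)^{-2}$. Let $x^k:=\prod_{i<k}(1-4\kappa_i)\,v^k$. Then $x^k\rightharpoonup0$, but $\inf_k\|x^k\|>0$. Put $Ux^k:=2x^{k+1}-x^k$, and $Ux:=0$ elsewhere. Since
\[
\langle Ux^k-x^k,Ux^k\rangle=2\|x^k\|^2(20\kappa_k^2-\kappa_k)\le0,
\]
$U$ is a cutter with $\Fix U=\{0\}$. As in the proof of Theorem \ref{t-weak}(ii), $U-I$ is demiclosed at $0$. We have $U^2=0$, yet $\{x^k\}$ is generated by (\ref{e-rec}) with $m=1$, $\sigma=\sigma_{\max}$ and $\lambda_k=1/2$.
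\end{remark}

\section{Applications\label{sec:appl}}

The composition $U$ is nonexpansive whenever the $U_i$ are firmly nonexpansive, for instance metric projections or resolvents. For such operators, Theorem \ref{t-norm} turns any result on norm convergence of the plain method from all starting points into a result on its local acceleration. We give the two principal cases and then examine the range of parameters.

\subsection{Local acceleration of cyclic projections onto affine subspaces}

\begin{corollary}\label{c-affine}
Let $M_1,\ldots,M_m$ be closed affine subspaces with $C=\bigcap_iM_i\ne\emptyset$, and let $U_i=P_{M_i}$. If $\sigma$ is admissible and $\lambda_k\in[0,2]$ satisfy $(\ref{e-lambda})$, then the sequence $(\ref{e-rec})$ converges in norm to $P_Cx^0$.
\end{corollary}

\begin{proof}
After a translation, (F2) and Theorem \ref{t-norm} give norm convergence to a point of $C$. Every vector $S_ix-S_{i-1}x$ is orthogonal to $C-C$. Hence so is $x^k-x^0$, which identifies the limit.
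\end{proof}

The choice $\sigma=\sigma_{\max}$, $\lambda_k=1$ is the Gearhart--Koshy scheme. In \cite{BDHP03} this scheme is studied for a general linear nonexpansive operator. Lemma \ref{l-compare} covers that setting too.

\begin{corollary}\label{c-linear}
Let $T:\HH\to\HH$ be linear and nonexpansive, let $\lambda_k\in[0,2]$ satisfy $(\ref{e-lambda})$, and let
\[
x^{k+1}=x^k+\lambda_k\frac{\langle x^k,x^k-Tx^k\rangle}{\|x^k-Tx^k\|^2}(Tx^k-x^k),
\]
with $x^{k+1}=x^k$ if $x^k\in\Fix T$. Then $x^k\to P_{\Fix T}x^0$ in norm.
\end{corollary}

\begin{proof}
The operator $T':=(I+T)/2$ is a linear nonexpansive cutter. Its orbits converge in norm by (\ref{e-picard}) and (F3). Put $A:=I-T'$. Then $\langle Ax,x-z\rangle\ge\|Ax\|^2$ for all $z$ in the subspace $\Fix T$. So the range of $A$ is orthogonal to $\Fix T$, and it suffices to prove norm convergence to some fixed point. We may assume that $Ax^k\neq0$ for all $k$. Then $x^{k+1}=x^k-t_kAx^k$ with $t_k=\lambda_k\langle Ax^k,x^k\rangle/\|Ax^k\|^2\ge\lambda_k$, and
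\[
\|x^k\|^2-\|x^{k+1}\|^2=(2-\lambda_k)t_k\langle Ax^k,x^k\rangle\ge\frac{2-\lambda_k}{3}\,t_k(1+t_k)\|Ax^k\|^2.
\]
Thus (\ref{e-energy}) holds, and Lemma \ref{l-compare} applies to $T'$.
\end{proof}

\subsection{Local acceleration for symmetric sets and odd operators}

\begin{corollary}\label{c-odd}
Let $U_1,\ldots,U_m$ be odd and firmly nonexpansive, for instance projections onto nonempty closed convex sets $C_i=-C_i$. If $\sigma$ is admissible and $\lambda_k\in[0,2]$ satisfy $(\ref{e-lambda})$, then the sequence $(\ref{e-rec})$ converges in norm to a point of $C$.
\end{corollary}

\begin{proof}
We have $0\in C$, and $U$ is odd and nonexpansive. Apply (\ref{e-picard}), (F3) and Theorem \ref{t-norm}.
\end{proof}

For $m=1$ and $\sigma=\sigma_{\max}\equiv1$, condition (\ref{e-lambda}) can be weakened to (L1). We state this in terms of $T=2U_1-I$ and $t_k=\lambda_k/2$, the form in which it was asked in \cite[Section 3]{BBG25}. The use of Bernoulli variables to study this iteration is borrowed from Cominetti, Soto and Vaisman \cite{CSV14}.

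\begin{theorem}\label{t-odd}
Let $T:\HH\to\HH$ be odd and nonexpansive, and let $t_k\in[0,1]$ satisfy $\sum t_k(1-t_k)=\infty$. Then every sequence $x^{k+1}=(1-t_k)x^k+t_kTx^k$ converges in norm to a fixed point of $T$.
\end{theorem}

\begin{proof}
By (F4), $x^k$ and $Tx^k$ converge weakly to some $x^*\in\Fix T$. It suffices to show that $\limsup\|x^k\|\le\|x^*\|$. Put $\ell_k:=\|x^k\|^2-\|Tx^k\|^2\ge0$. By convexity, $\|x^{k+1}\|^2\le\|x^k\|^2-t_k\ell_k$, so $\sum t_k\ell_k<\infty$. Since $T$ is odd, $\|Tx+Ty\|\le\|x+y\|$, and therefore
\begin{equation}
\langle Tx^i,Tx^{i'}\rangle\le\langle x^i,x^{i'}\rangle+\tfrac12(\ell_i+\ell_{i'}). \label{e-odd}
\end{equation}

Fix $n$. Let $h(0):=\|x^n\|^2$ and $h(r):=\sup_{l\ge n+r-1}\langle x^n,Tx^l\rangle$ for $r\ge1$. The function $h$ is bounded, and $h(r)\to\langle x^n,x^*\rangle$ as $r\to\infty$. Let $\xi_i,\xi_i'$, $i\ge n$, be independent Bernoulli variables with means $t_i$. For $j\ge n$ put
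\[
N_j:=\sum_{n\le i<j}\xi_i,\qquad W_j:=\frac12\sum_{n\le i<j}\xi_i\ell_i.
\]
Let $X_j:=x^n$ if $N_j=0$. Otherwise let $X_j:=Tx^i$, where $i$ is the last index in $[n,j)$ with $\xi_i=1$. The recurrence gives $x^j=\mathbb{E}X_j$. Define $N_j',W_j',X_j'$ in the same way from the $\xi_i'$. We claim that, for $j,k\ge n$,
\begin{equation}
\langle x^j,x^k\rangle=\mathbb{E}\langle X_j,X_k'\rangle\le\mathbb{E}Y_{jk},\quad\text{where }Y_{jk}:=h(|N_j-N_k'|)+W_j+W_k'. \label{e-bern}
\end{equation}
We use induction on $j+k$. On the event that $N_j=0$ or $N_k'=0$, the definition of $h$ gives $\langle X_j,X_k'\rangle\le Y_{jk}$. This includes the initial cases $j=n$ and $k=n$. Split the complementary event according to the last indices $i<j$ and $i'<k$ with $\xi_i=\xi'_{i'}=1$. Each part is independent of $Y_{ii'}$, and on it $Y_{jk}=Y_{ii'}+(\ell_i+\ell_{i'})/2$. By the induction hypothesis and (\ref{e-odd}), the conditional mean of $Y_{jk}$ on this part is at least $\langle Tx^i,Tx^{i'}\rangle=\langle X_j,X_k'\rangle$. This proves (\ref{e-bern}).

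The variable $N_k-N_k'$ is a sum of independent, centered, uniformly bounded terms, and its variance $2\sum_{n\le i<k}t_i(1-t_i)$ tends to infinity. By the central limit theorem, $|N_k-N_k'|\to\infty$ in probability. Taking $j=k$ in (\ref{e-bern}), we get
\[
\limsup_{k\to\infty}\|x^k\|^2\le\langle x^n,x^*\rangle+\sum_{i\ge n}t_i\ell_i.
\]
The right-hand side tends to $\|x^*\|^2$ as $n\to\infty$.
\end{proof}

\subsection{Failure of norm convergence for three subspaces}

For $m=3$, condition (\ref{e-lambda}) cannot be weakened to (L1) in Theorem \ref{t-norm} or in Corollaries \ref{c-affine} and \ref{c-odd}. To show this we first realize certain operators as products of three projections. We then construct such an operator for which long steps lose almost no norm.

\begin{lemma}\label{l-dilate}
Let $A$ be a linear operator on a real Hilbert space $E$ such that $\|A\|\le1/10$ and, for all $f,g\in E$,
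\begin{equation}
\langle Af,f\rangle\ge0,\qquad|\langle Af,g\rangle-\langle f,Ag\rangle|\le\tfrac14\langle Af,f\rangle^{1/2}\langle Ag,g\rangle^{1/2}. \label{e-sector}
\end{equation}
Then there are closed subspaces $M_1,M_2$ of $E\times E^2$ such that, with $M_3:=E\times\{0\}$,
\[
P_{M_3}P_{M_2}P_{M_1}(f,0)=(f-Af,0)\quad\text{for all }f\in E.
\]
\end{lemma}

\begin{proof}
Put $Q:=(A+A^*)/4$, so that $0\le Q\le I/20$. By (\ref{e-sector}), the bilinear form of $(A-A^*)/2$ is bounded by $\frac14\|Q^{1/2}f\|\|Q^{1/2}g\|$. Hence $A=Q^{1/2}(2I+Z)Q^{1/2}$ for an operator $Z$ with $\|Z\|\le1/4$. The operator
\begin{align*}
L&:=2I+Q-(I+Q)(2I+Z)(I+Q)\\
&\phantom{:}=-3Q-2Q^2-(I+Q)Z(I+Q)
\end{align*}
has norm less than $1$. Define $X,Y:E\to E^2$ by
\[
Xf:=\bigl(LQ^{1/2}f,\ (I-L^*L)^{1/2}Q^{1/2}f\bigr),\qquad Yf:=(Q^{1/2}f,0).
\]
Then $X^*X=Y^*Y=Q$ and $I+Y^*X=(I+Q)(I-A)(I+Q)$. Let $M_1$ and $M_2$ be the graphs of $X$ and $Y$. The projection of $(f,u)$ onto $M_1$ is $(g,Xg)$ with $g=(I+Q)^{-1}(f+X^*u)$, and similarly for $M_2$. Therefore the first component of $P_{M_2}P_{M_1}(f,0)$ is $(I+Q)^{-1}(I+Y^*X)(I+Q)^{-1}f=f-Af$.
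\end{proof}

\begin{lemma}\label{l-hardy}
Let $\beta:=1/100$. There are a real Hilbert space $E_0$, a linear operator $B$ on $E_0$, vectors $\gamma_s\in E_0$ and numbers $a_s\in(0,1/150]$, $s=1,2,\ldots$, such that:
\begin{itemize}
\item[$\mathrm{(a)}$] $B$ satisfies the assumptions of Lemma $\ref{l-dilate}$, $\langle Bf,f\rangle>0$ for $f\ne0$, and $30\|Bf\|^2\le\langle Bf,f\rangle$ for all $f$;
\item[$\mathrm{(b)}$] $B\gamma_s=a_s(\gamma_s+\gamma_{s+1})$;
\item[$\mathrm{(c)}$] $\gamma_s\rightharpoonup0$, $\|\gamma_s\|^2\to1/2$, and $\|\gamma_s\|^2-\|\gamma_{s+1}\|^2\ge cs^{-1-\beta}$ for a constant $c>0$;
\item[$\mathrm{(d)}$] $\|\gamma_s-\gamma_{s+1}\|=O(s^{-1})$, $\|B\gamma_s\|=O(s^{-2\beta})$ and $\|B(\gamma_s-\gamma_{s+1})\|=O(s^{-1-2\beta})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_0$ consist of the functions in the Hardy space $H^2$ of the half-plane $\operatorname{Re}z>0$ which are real on $(0,\infty)$, with
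\[
\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb{R}}f(i\omega)\overline{g(i\omega)}\,d\omega.
\]
By the Paley--Wiener theorem, the Laplace transform is an isometry from the real space $L^2(0,\infty)$ onto $E_0$. The shift $(Vf)(z):=f(z+1)$ corresponds to multiplication by $e^{-y}$, so $V$ is self-adjoint and $0\le V\le I$. For $s>0$ we have $f(s)=\langle f,\varphi_s\rangle$, where $\varphi_s(z):=1/(z+s)$.

For $R>1$ define, with principal branches,
\begin{gather*}
b(z):=(z+R)^{-\beta},\qquad w(z):=(z+R)^{1/2}(1+b(z))^{1/2},\\
\kappa(z):=\frac{b(z)w(z+1)}{b(z+1)w(z)}.
\end{gather*}
As $R\to\infty$, $\kappa\to1$ uniformly on $\operatorname{Re}z\ge0$. Fix $R$ so large that $R^{-2\beta}\le1/150$ and $2\pi\beta+\sup|\kappa-1|\le1/10$. We define $B$ through its adjoint:
\[
(B^*f)(z):=b(z)^2\left(f(z)+\frac{w(z+1)}{w(z)}f(z+1)\right).
\]
Then $B^*f=b\,(bf+\kappa V(bf))$, and so
\[
\langle f,Bg\rangle=\frac1{2\pi}\int_{\mathbb{R}}\frac{b}{\overline b}\,\bigl(bf+\kappa V(bf)\bigr)\,\overline{bg}\,d\omega.
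\]
Since $|\arg b|\le\pi\beta/2$, we have $|b/\overline b-1|\le\pi\beta$. It follows that
\[
\bigl|\langle f,Bg\rangle-\langle(I+V)(bf),bg\rangle\bigr|\le\tfrac1{10}\|bf\|\|bg\|.
\]
As $I+V$ is self-adjoint, $I\le I+V\le2I$ and $|b|\le R^{-\beta}$, we obtain
\begin{gather*}
\langle Bf,f\rangle\ge\tfrac9{10}\|bf\|^2,\qquad\|Bf\|\le\tfrac{21}{10}R^{-\beta}\|bf\|,\\
|\langle Bf,g\rangle-\langle f,Bg\rangle|\le\tfrac15\|bf\|\|bg\|.
\end{gather*}
These three inequalities give (a).

Put $\gamma_s:=w(s)\varphi_s$ and $a_s:=b(s)^2$. Then $\langle f,B\gamma_s\rangle=w(s)(B^*f)(s)=a_s\langle f,\gamma_s+\gamma_{s+1}\rangle$, which is (b). Next,
\[
\|\gamma_s\|^2=\tfrac12(1+R/s)(1+b(s)).
\]
This tends to $1/2$, and $\|\gamma_s\|^2-\|\gamma_{s+1}\|^2\ge\frac12(b(s)-b(s+1))\ge cs^{-1-\beta}$. Also, $\langle\gamma_s,\varphi_r\rangle=w(s)/(s+r)\to0$ for each $r>0$, and the $\varphi_r$ span a dense subspace. This proves (c). The first estimate in (d) follows from $w(s)=O(s^{1/2})$, $w(s+1)-w(s)=O(s^{-1/2})$ and
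\[
\|\varphi_s\|^2=\frac1{2s},\qquad\|\varphi_s-\varphi_{s+1}\|^2=\frac1{2s(s+1)(2s+1)}.
\]
The other two follow from the first and from (b), since $a_s=O(s^{-2\beta})$ and $a_s-a_{s+1}=O(s^{-1-2\beta})$.
\end{proof}

\begin{theorem}\label{t-three}
There are closed subspaces $M_1,M_2,M_3$ of a separable Hilbert space with $M_1\cap M_2\cap M_3=\{0\}$, a starting point $x^0$, and parameters $\lambda_k\in(0,2)$ with $\sum\lambda_k(2-\lambda_k)=\infty$, such that the sequence $(\ref{e-rec})$ with $U_i=P_{M_i}$ and $\sigma=\sigma_{\max}$ converges to $0$ weakly but not in norm.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l-dilate} to $A(f,\xi):=(Bf,\xi/10)$ on $E:=E_0\times\mathbb{R}$, and identify $M_3$ with $E$. Then $U=I-A$ on $E$, and $C=\ker A=\{0\}$. For projections onto subspaces, (\ref{e-sweep}) and (\ref{e-q}) are equalities, so $q(x)=\langle Ax,x\rangle$ on $E$. Hence, for $x=(f,\xi)\neq0$ and $t>0$, the passage from $x$ to $x-tAx$ is a step of (\ref{e-rec}) with the parameter
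\begin{equation}
\lambda=t\,\frac{\|Ax\|^2}{\langle Ax,x\rangle}=t\,\frac{\|Bf\|^2+\xi^2/100}{\langle Bf,f\rangle+\xi^2/10}. \label{e-lam}
\end{equation}
We have $\lambda\in(0,2)$ exactly when this step strictly decreases the norm. It therefore suffices to prescribe the numbers $t$.

We use \textit{long steps} $t=1/a_s$, for which $(I-tB)\gamma_s=-\gamma_{s+1}$, and \textit{short steps} $0<t\le30$, for which Lemma \ref{l-hardy}(a) gives
\begin{equation}
\|f-tBf\|^2\le\|f\|^2-t\langle Bf,f\rangle. \label{e-short}
\end{equation}
The first component of the iterate will always be $\pm G\gamma_s$, where $G$ is the product of the factors $I-tB$ over the short steps made so far. These factors are contractions which commute with $B$. If $\tau$ is the sum of their values of $t$, then
\begin{equation}
\|G\|\le1\quad\text{and}\quad\|Gv-v\|\le\tau\|Bv\|\quad\text{for all }v\in E_0. \label{e-G}
\end{equation}

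Put
\[
\xi_n:=2^{-n}\prod_{s=2^n}^{2^{n+1}-1}\left(\frac1{10a_s}-1\right)^{-1}\le\frac{2^{-n}}{14}.
\]
Let $n_0$ be a large integer, so that in particular $\|\gamma_s\|\le1$ for $s\ge2^{n_0}$, and let $x^0:=(\gamma_{2^{n_0}},\xi_{n_0})$. For $n\ge n_0$, stage $n$ starts at a point $(\pm G\gamma_{2^n},\pm\xi_n)$ and has three parts.
\begin{itemize}
\item[1.] Make the long steps with $s=2^n,\ldots,2^{n+1}-1$. The first component becomes $\pm G\gamma_{2^{n+1}}$, and $|\xi|$ increases to $2^{-n}$.
\item[2.] As long as the current point $(f,\xi)$ satisfies $\xi^2<\langle Bf,f\rangle$, make a short step with $t=30$. Each such step doubles $|\xi|$. Since $\langle Bf,f\rangle\le1$, there are at most $n$ of them.
\item[3.] Make one short step with $t=10(1-\xi_{n+1}/|\xi|)\in[9,10)$. It changes $|\xi|$ to $\xi_{n+1}$.
\end{itemize}
Throughout stage $n$ we have $\tau\le40n^2$.

We check that every step strictly decreases the norm. For a long step, put $u:=\gamma_s-\gamma_{s+1}$ and $v:=\gamma_s+\gamma_{s+1}$. By (\ref{e-G}) and Lemma \ref{l-hardy}(c),(d),
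\begin{align*}
\|G\gamma_s\|^2-\|G\gamma_{s+1}\|^2=\langle Gu,Gv\rangle
&\ge\langle u,v\rangle-\tau\bigl(\|Bu\|\|v\|+\|u\|\|Bv\|\bigr)\\
&\ge cs^{-1-\beta}-Kn^2s^{-1-2\beta},
\end{align*}
where $K$ does not depend on $n_0$, $n$ or $s$. Since $2^n\le s<2^{n+1}$, the last expression exceeds $4^{-n}$ for all $n\ge n_0$ if $n_0$ is large enough. In the same step, $\xi^2$ grows by at most $4^{-n}$. In part 2, $\xi^2$ grows by $3\xi^2<3\langle Bf,f\rangle$, while $\|f\|^2$ drops by at least $30\langle Bf,f\rangle$, by (\ref{e-short}). In part 3, both components decrease in norm. Thus all $\lambda_k$ belong to $(0,2)$.

At the start of part 3 we have $\xi^2\ge\langle Bf,f\rangle\ge30\|Bf\|^2$, so (\ref{e-lam}) gives $9/110\le\lambda\le1$. This happens once in every stage, and therefore $\sum\lambda_k(2-\lambda_k)=\infty$.

Finally, during stage $n$, (\ref{e-G}) gives $\|G\gamma_s-\gamma_s\|=O(n^22^{-2\beta n})$. Hence the first components of the iterates converge weakly to $0$, and their squared norms tend to $1/2$. Moreover, $\langle Bf,f\rangle\le\|B\gamma_s\|=O(2^{-2\beta n})$, so the stopping rule in part 2 shows that the second components tend to $0$. Thus $x^k\rightharpoonup0$ and $\|x^k\|^2\to1/2$.
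\end{proof}

\begin{remark}\rm
Theorem \ref{t-weak} describes the range of parameters for weak convergence completely. For norm convergence we have shown that (\ref{e-lambda}) is sufficient and that (L1) is not. We do not characterize the sequences with $\limsup\lambda_k=2$ for which Theorem \ref{t-norm} remains true.
\end{remark}

\end{document}
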